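# Twist-3 production of exotic hybrid mesons in $\gamma^*\gamma$ collisions at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete order-$\alpha_s$ correction to the twist-3 amplitude for $\gamma^*\gamma\to H$ and $\gamma^*\gamma\to\pi\eta$, where $H$ is an isovector $J^{PC}=1^{-+}$ hybrid meson. The Wandzura–Wilczek approximation is not used. The new ingredient is the one-loop coefficient function of the flavor-nonsinglet quark–gluon–antiquark operator. We obtain it for arbitrary virtualities of both photons and to all orders in the dimensional regulator. For a real photon it contains only logarithms, and the convolution integrals converge. The known two-parton and forward results serve as checks. For the lowest conformal partial waves and $\alpha_s=0.3$, the correction raises the Wandzura–Wilczek term by 16% and the genuine twist-3 term by 30%, while the twist-2 amplitude changes by less than 1%.

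## I. Introduction

The collision of a highly virtual photon with a real one probes the light-cone structure of $C$-even mesons. Anikin, Pire, Szymanowski, Teryaev and Wallon [1] proposed it as a source of $1^{-+}$ hybrids, which have a twist-2 distribution amplitude (DA) [2]. They showed that the azimuthal distribution of the $\pi\eta$ pair and the single spin asymmetry measure the interference of the twist-2 and twist-3 amplitudes. Their calculation is at Born level and keeps only the Wandzura–Wilczek (WW) part [3] of twist 3. The omitted part is the quark–gluon–antiquark component, which has no reason to be small in a hybrid.

The twist-2 coefficient function is known at one loop [4] and beyond [5], and kinematical mass corrections have been worked out [6]. At twist 3 less is known. The three-parton term of two-photon amplitudes is available at Born level [7] and has been applied to tensor mesons [8]. Kivel and Mankiewicz [9] calculated the one-loop correction in the WW approximation. Ji, Lu, Osborne and Song [10] included the three-parton operators at one loop, but only for the forward structure function $g_2$. Schoenleber and Szafron [11] showed that the amplitude with a longitudinal virtual photon factorizes at twist 3 to all orders, and performed the matching at Born level. To our knowledge, the one-loop three-parton coefficient has not been given away from the forward limit.

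In this paper we calculate it. The result is Eqs. (20)–(22) for two virtual photons and Eq. (24) for a real one. Since it is the coefficient of an operator, it also enters the nonsinglet part of virtual Compton scattering. We also find the order-$\alpha_s$ term in the WW relation, which is needed to express the amplitude through independent DAs. We work with massless quarks and isovector final states, so purely gluonic operators do not contribute.

## II. Vacuum-to-hybrid and vacuum-to-$\pi\eta$ matrix elements

### The hybrid meson distribution amplitudes

Let $n$ be the real photon momentum and $p$ the light-like part of the meson momentum. We use units $2p\cdot n=Q^2=1$ and the notation
$$d=4-2\epsilon,\quad \delta=1-\epsilon,\quad a_s=\frac{\alpha_s}{4\pi},\quad L=\ln\frac{\mu^2}{Q^2},\quad \bar u=1-u,\quad \hat a=a_\mu\gamma^\mu .$$
The collinear fields are taken in the gauge $n\cdot A=0$, with $D=\partial-iA$. We split $\psi=\xi+\eta$, where $\hat p\xi=\hat n\eta=0$. The flavor combination $(\bar uu-\bar dd)/\sqrt2$ is understood.

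The quark, gluon and antiquark carry momentum fractions $u_1,u_2,u_3$, and $u_{12}=u_1+u_2$, etc. For two partons $(u_1,u_2,u_3)=(\bar u,0,u)$. Let $e$ be a transverse vector, $e_H$ the meson polarization, and $\mathcal E=\exp(i\,p\cdot n\sum\lambda_iu_i)$. We define
$$
\begin{aligned}
\langle H|\bar\xi(\lambda_1n)\,\hat n\,\xi(\lambda_3n)|0\rangle&=n\cdot e_H^*\int du\,\mathcal E\,\phi(u),\\
\langle H|\bar\xi(\lambda_1n)\,\hat n\,i\hat\partial_\perp\hat e\,\xi(\lambda_3n)|0\rangle&=e\cdot e_H^*\int du\,\mathcal E\,\Phi(u),\\
\langle H|\bar\xi(\lambda_1n)\,\hat n\,\hat A_\perp(\lambda_2n)\hat e\,\xi(\lambda_3n)|0\rangle&=e\cdot e_H^*\int \mathcal Du\,\mathcal E\,S(u_1,u_2,u_3),
\end{aligned}\tag{1}
$$
where $\mathcal Du$ is the measure on the simplex $\sum u_i=1$. These operators are renormalized in the $\overline{\rm MS}$ scheme, and no $\gamma_5$ is needed. The function $u_2S$ is the matrix element containing the field strength. Its symmetric and antisymmetric parts in $u_1\leftrightarrow u_3$ correspond to the usual vector and axial three-particle DAs [12].

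For a transverse gluon field $A$, the Dirac equation gives
$$
\eta=\frac{\hat n\hat A\,\xi}{u_{23}},\qquad \bar\eta=-\frac{\bar\xi\hat A\,\hat n}{u_{12}} .\tag{2}
$$
The DA of $\bar\eta\hat e\xi$ is therefore
$$\mathcal W(u)=\frac1{\bar u}\Big[\Phi(u)+\int_0^{\bar u}du_2\,S(\bar u-u_2,u_2,u)\Big].$$
Up to sign and normalization, $\mathcal W_\pm=\mathcal W(u)\pm\mathcal W(\bar u)$ are the functions $\phi_A$ and $\phi_3$ of [1].

We specify a twist-3 operator by its three-parton vertex, which is a combination of
$$X=\bar\xi\,\hat n\hat A\hat e\,\xi,\qquad Y=\bar\xi\,\hat n\hat e\hat A\,\xi .$$
A constant $A$ is a shift of transverse momenta, so the two-parton vertex follows by setting $u_2=0$ and $A\to i\partial_\perp$, as in [10]. The matrix element of $c(u_1,u_2,u_3)X$ is then $e\cdot e_H^*$ times
$$
\langle\!\langle c\rangle\!\rangle=\int du\,\Phi(u)\,c(\bar u,0,u)+\int\mathcal Du\,S\,c .\tag{3}
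$$
Charge conjugation acts as $X\leftrightarrow Y$, $u_1\leftrightarrow u_3$. We call this the mirror map.

### The Wandzura–Wilczek relation at order $\alpha_s$

Let $h$ be a polynomial and $\mathcal U=-in\cdot D/n\cdot p$. Consider the twist-2 operators
$$O_h=\bar\psi\,\hat n\,h(\mathcal U)\psi,\qquad \tilde O_h=\bar\psi\,\Gamma^{abn}h(\mathcal U)\psi .$$
Here $a,b$ are transverse vectors and $\Gamma^{abn}$ is the antisymmetrized product of $\hat a,\hat b,\hat n$. The matrix element of $\tilde O_h$ vanishes in any dimension, because only one transverse vector is available.

Following the rotational-invariance idea of Anikin and Teryaev [7], we vary $n\to n+\theta$ with $\theta$ transverse. Then $a\to a-2(a\cdot\theta)p$, likewise for $b$, and $\mathcal U\to\mathcal U-2\theta\cdot A$. In $O_h$ we take $\theta=e$. In $\tilde O_h$ we take $a=e$ and contract $b$ with $\theta$, which turns the variation of $\Gamma^{abn}$ into $-2(d-3)\Gamma^{epn}$. With (2) and $\Delta h=[h(u_{23})-h(u_3)]/u_2$, the variations are
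$$
\begin{aligned}
O'_h&=X\,\frac{h(u_3)}{u_{12}}-Y\,\frac{h(u_{23})}{u_{23}}-(X+Y)\Delta h,\\
\tilde O'_h&=-(d-3)\Big[X\,\frac{h(u_3)}{u_{12}}+Y\,\frac{h(u_{23})}{u_{23}}\Big]+(X-Y)\Delta h .
\end{aligned}\tag{4}
$$
The matrix element of their difference gives, for bare DAs,
$$
\Big\langle\!\!\Big\langle \frac{h(u_3)}{u_{12}}-\Delta h\Big\rangle\!\!\Big\rangle=\int du\,h\,\Big[\frac12\phi+\epsilon\,\mathcal W_+\Big].\tag{5}
$$

At $d=4$ the left side is a rotated twist-2 operator. Its one-loop counterterm is therefore the factor $1+a_sV/\epsilon$, where $V$ is the ERBL operator [13], normalized by $\partial\phi/\partial\ln\mu^2=-a_sV\phi$. On the right side, the bare $\mathcal W_+$ equals the renormalized one plus $\epsilon^{-1}\partial\mathcal W_+/\partial\ln\mu^2$. The renormalized relation is thus
$$
\begin{aligned}
\bar u\Big(\frac{\Phi}{\bar u}\Big)'&+\int_0^{\bar u}du_2\Big(\frac1{\bar u}+\frac1{u_2}\Big)S(\bar u-u_2,u_2,u)-\int_0^u\frac{du_2}{u_2}\,S(\bar u,u_2,u-u_2)\\
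&=\frac12\phi+\Big(a_sV+\frac{\partial}{\partial\ln\mu^2}\Big)\mathcal W_+ ,\qquad \Phi(0)=0 .
\end{aligned}\tag{6}
$$
It determines $\Phi$ from $\phi$ and $S$. Its last term is of order $\alpha_s$.

Explicitly, $(Vf)(u)=-2C_F\int dv\,[\mathcal V(u,v)f(v)-\mathcal V(v,u)f(u)]$. The kernel is $\mathcal V(u,v)=(u/v)[1+1/(v-u)]$ for $u<v$, and $\mathcal V(u,v)=\mathcal V(\bar u,\bar v)$. We will need
$$
V(u\bar u)=0,\qquad V1=-2C_F\Big(\frac32+\bar u\ln u+u\ln\bar u\Big).\tag{7}
$$

### The $\pi\eta$ generalized distribution amplitudes

For a $\pi\eta$ pair, $e_H^*$ is replaced by $\Delta=p_\pi-p_\eta$ in the last two lines of (1). In the first line, $(n\cdot e_H^*)\phi$ is replaced by $(n\cdot p)\Phi_1$. The functions $\Phi_1,\Phi,S$ then also depend on the pair mass and on $\chi=n\cdot\Delta/n\cdot p$. There is still only one transverse vector, so (6) holds with $\phi\to\partial\Phi_1/\partial\chi$. The coefficient functions are the same for both final states.

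## III. Amplitudes of the $\gamma^*\gamma\to H$ and $\gamma^*\gamma\to\pi\eta$ processes

### Factorized form and Born term

We parametrize the amplitude as in [1]:
$$
T_{\mu\nu}=4\pi\alpha\,\frac{Q_u^2-Q_d^2}{\sqrt2}\Big[\frac12g^\perp_{\mu\nu}\frac{n\cdot e_H^*}{n\cdot p}\,\mathbf A_1+\frac{(p+n)_\mu\,e^*_{H\perp\nu}}{Q^2}\,\mathbf A_2\Big].\tag{8}
$$
The twist-2 part is [4]
$$
\mathbf A_1=2\int du\,\frac{\phi(u)}{u}\Big\{1+a_sC_F\Big[\ln^2u-\frac{3u}{\bar u}\ln u-9-(3+2\ln u)L\Big]\Big\}.\tag{9}
$$
To isolate $\mathbf A_2$ we contract (8) with $p^\mu e^\nu$, so that the photon vertices are $\hat p$ and $\hat e$. The diagrams give $cX$ plus its mirror image. Hence
$$\mathbf A_2=4\langle\!\langle c\rangle\!\rangle,\qquad c=c^{(0)}+a_sc^{(1)} .$$

We keep both photons virtual. The transverse one brings in momentum $n-x_0p$. After a set $I$ of partons has been emitted, the hard momentum is $n-x_Ip$, with $x_I=x_0+\sum_{i\in I}u_i$ and $x_f\equiv x_{123}$. The real photon corresponds to $x_0=0$. We take the limit $u_2\to0$ in (3) at $x_0>0$.

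Write $(a,b)$ for the spinor $(\hat na+b)\xi$, where $a,b$ are products of transverse Dirac matrices. For $K=zn+yp+k$ with $k$ transverse,
$$
\hat K(a,b)=(zb-\hat ka,\;ya+\hat kb),\qquad \bar\xi(a,b)=\bar\xi\hat na\xi,\qquad \bar\eta(a,b)=\frac{\bar\xi\hat n\hat Ab\,\xi}{u_{12}} .\tag{10}
$$
In particular $\hat p(a,b)=(0,a)$. We use $G=1/\hat K$ for a quark propagator and $-\hat A$ for the external gluon vertex. A tree propagator acts as $G(a,b)=(-b/x_I,a)$. The Born term is $\bar\eta\,\hat p\,G\hat e\,\xi$, which gives
$$
c^{(0)}=-\frac1{x_3u_{12}} .\tag{11}
$$

### The loop integral

We treat $\xi$, $\eta$ and $A$ as background fields, which solve the equations of motion to first order in $A$. For the virtual gluon we use the background Feynman gauge [14]. A loop supplies $-ig^2\int d^dK/(2\pi)^d\;\gamma^\mu\cdots\gamma^\nu g_{\mu\nu}/l^2$. Emission of $A$ from the gluon line replaces $g_{\mu\nu}/l^2$ by
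$$
-\frac{2A\cdot l\,g_{\mu\nu}-2u_2(p_\mu A_\nu-p_\nu A_\mu)}{l^2\,(l-u_2p)^2}.\tag{12}
$$
The color factor is $C_g=C_A/2$ for this emission. It is $C_N=C_F-C_A/2=-1/(2N_c)$ for emission from a quark inside the loop, and $C_F$ otherwise.

In each loop, one quark line has momentum $K$ and the other lines have $l_I=n-x_Ip-K$. We close the $y$ contour on the pole of $1/K^2$, which restricts $z$ to $(0,1)$. Terms localized at $z=0,1$ are scaleless. Setting $k^2=-z\bar zm$, we have at the pole
$$y=\bar zm,\qquad l_I^2=-\bar z\,d_I,\qquad d_I=m+x_I .$$
The remaining measure is $dz\,(z\bar z)^{-\epsilon}\,dm\,m^{-\epsilon}$. Therefore
$$
\begin{gathered}
-ig^2\int\frac{d^dK}{(2\pi)^d}\frac{\mathcal N}{K^2}=a_s\,\mathcal I\big[\langle-\bar z\mathcal N\rangle\big],\\
\mathcal I[F]=e^{\epsilon(\gamma_E+L)}\frac{\Gamma(\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(2-2\epsilon)}\sum_I\mathop{\rm Res}_{m=-x_I}(-m)^{-\epsilon}F(m).
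\end{gathered}\tag{13}
$$
The brackets denote the normalized average over the directions of $k$ and over $z$ with weight $(z\bar z)^{-\epsilon}$. Each diagram is thus a rational function $F(m)$, and polynomials in $m$ can be dropped. We need only
$$
\begin{gathered}
\langle z\rangle=\frac12,\qquad\Big\langle\frac z{\bar z}\Big\rangle=-\frac\delta\epsilon,\qquad\Big\langle\frac{z^2}{\bar z}\Big\rangle=-\frac{2-\epsilon}{2\epsilon},\qquad k^ik^j\to-\frac{z\bar zm}{2\delta}\,g_\perp^{ij},\\
\gamma^i\hat e\gamma_i=2\epsilon\,\hat e,\qquad\gamma^i\hat A\hat e\gamma_i=2\hat e\hat A-2\epsilon\hat A\hat e ,
\end{gathered}\tag{14}
$$
where $i,j$ are transverse indices.

The antiquark propagator is $R_I=(\hat l/d_I-\hat p)/\bar z$, with $l=\bar zn+zmp-k$. Define
$$t=\frac m{d_0},\qquad W=\bar z\hat k\hat e-z\hat e\hat k,\qquad \omega=\frac z{\bar z}\Big[t\Big(z-\frac{\epsilon\bar z}\delta\Big)-1\Big],\qquad K'=K-u_2p .$$
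Let $[\;]_1$ denote the first component of a spinor. Then (10) gives
$$
\begin{aligned}
R_I(0,b)&=\frac{(\bar zb,-\hat kb)}{\bar zd_I},\\
R_I(-\hat A)R_J(0,b)&=\frac{2A\cdot k}{\bar zd_I}\,R_J(0,b)-\frac{(0,\hat Ab)}{\bar zd_J},\\
[\hat K\hat eR_I(0,b)]_1&=\frac{Wb}{\bar zd_I},\qquad[\hat K\hat eR_0(b,0)]_1\to\omega\,\hat eb,\\
[\hat K'\hat A\hat K(a,b)]_1&=2A\cdot k\,[\hat K(a,b)]_1+K^2\hat Aa .
\end{aligned}\tag{15}
$$
An arrow indicates angular averaging. We also have $\hat kW\to-z\bar zm\,w\,\hat e$, with $w=\bar z-\epsilon z/\delta$.

For emission from the $K$ line we use
$$\frac1{K^2K'^2}=\frac1{zu_2}\Big(\frac1{K'^2}-\frac1{K^2}\Big).$$
At the pole of $1/K'^2$, every $x_I$ in the loop is shifted by $u_2$.

### The diagrams

Loops confined to an external leg are scaleless. Closed quark loops either vanish or are flavor singlet. Up to the mirror map, four skeletons remain:
$$
\begin{aligned}
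\mathsf S&=\bar\psi\,\hat pG\gamma^\mu G\gamma_\mu G\hat e\,\psi,&\qquad \mathsf T&=\bar\psi\,\hat pG\gamma^\mu G\hat eG\gamma_\mu\psi,\\
\mathsf V&=\bar\psi\,\gamma^\mu G\hat pG\gamma_\mu G\hat e\,\psi,&\mathsf B&=\bar\psi\,\gamma^\mu G\hat pG\hat eG\gamma_\mu\psi .
\end{aligned}\tag{16}
$$
The gluon $A$ comes either from $\eta$ or $\bar\eta$, or from an internal line. Since $\bar\xi\hat p=0$, the skeletons $\mathsf S$ and $\mathsf T$ contribute only through $\bar\eta$. This leaves fourteen diagrams. We evaluate them with
$$\gamma^\mu\otimes\gamma_\mu=\gamma^i\otimes\gamma_i+2\hat n\otimes\hat p+2\hat p\otimes\hat n$$
and the abbreviations
$$\rho=\frac{2+\epsilon}\epsilon,\qquad\sigma=\frac{1+\epsilon}\delta,\qquad\kappa_\pm=\frac{2-\epsilon\pm2\epsilon^2}\epsilon .$$

The six diagrams containing $\eta$ or $\bar\eta$ have color factor $C_F$. From (10) and (15),
$$
\begin{aligned}
\mathsf S_{\bar\eta}&=-\frac{\langle2\delta\bar z\rangle\,mX}{x_3^2u_{12}d_3}\simeq\frac{\delta X}{x_3u_{12}d_3},\\
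\mathsf T_{\bar\eta}&=-\frac{\langle2\omega-2\epsilon tw\rangle X}{x_3u_{12}d_3}=\frac{(\kappa_+t-2\delta/\epsilon)X}{x_3u_{12}d_3},\\
\mathsf V_{\bar\eta}&=-\frac{\langle2\delta z\rangle\,mX}{x_3u_{12}d_3d_f},\qquad\qquad\mathsf V_\eta=\frac{\langle2\delta z\rangle\,Y}{u_{23}d_{23}d_f},\\
\mathsf B_{\bar\eta}&=\frac{\langle2\omega+2\epsilon twz/\bar z\rangle X}{u_{12}d_3d_f}=\frac{(2\delta/\epsilon-\kappa_-t)X}{u_{12}d_3d_f},\\
\mathsf B_\eta&=\frac{\langle2\epsilon\omega+2twz/\bar z\rangle Y}{u_{23}d_{23}d_f}=\frac{[2\delta+(1+2\epsilon)t]\,Y}{u_{23}d_{23}d_f}.
\end{aligned}\tag{17}
$$
In the first line a constant in $m$ has been dropped.

Next consider $\mathsf V$ between $\bar\xi$ and $\xi$. Without emission, its loop acts on an incoming spinor $(a,b)$ as
$$-\frac{2\,(\delta zb+P\hat ka)}{d_Id_J},\qquad P=\epsilon+\frac z{\bar z},$$
where $d_I$ and $d_J$ belong to the gluon and the antiquark. The incoming spinor is $(-\hat e/x_3,0)$. It becomes $(0,-\hat A\hat e/x_3)$ if $A$ is emitted from the tree propagator. The averages are $\langle2zP/\delta\rangle=-\rho$ and $\langle2\bar zP/\delta\rangle=\sigma$. Emission from the tree propagator, the gluon, the antiquark and the quark gives, respectively,
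$$
\begin{aligned}
\mathsf V_0&=C_F\,\frac{\delta X}{x_3d_{23}d_f},&
\mathsf V_g&=-C_g\,\frac{(\rho m+2\delta u_2/\epsilon)X}{x_3d_3d_{23}d_f},\\
\mathsf V_{\bar q}&=C_N\Big(\frac{\rho m}{d_{13}}-\frac{2\delta}\epsilon\Big)\frac{X}{x_3d_3d_f},&\quad
\mathsf V_q&=C_N\Big[\frac{2\epsilon}{d_{23}}-\frac{\sigma m}{d_3}\Big(\frac1{d_{23}}+\frac1{d_{13}}\Big)\Big]\frac X{x_3d_f}.
\end{aligned}\tag{18}
$$
The terms proportional to $m$ come from the factors $2A\cdot k$ in (12) and (15). The other terms in $\mathsf V_g,\mathsf V_{\bar q},\mathsf V_q$ come from the remaining parts of those equations.

In $\mathsf B$ between $\bar\xi$ and $\xi$, only a transverse gluon is exchanged. Without emission the loop gives $-\gamma^iW\gamma_i/(\bar zd_0d_3d_f)$. Let $\mathcal G$ denote $\gamma^i\cdots\gamma_i$ acting on the transverse matrices, and set $U=(\bar zX-zY)/\delta$. Then $2(A\cdot k)W\to-z\bar zm\,U$, and
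$$\Big\langle\frac z{\bar z}\,\mathcal GU\Big\rangle=\rho X-Y,\qquad\langle\mathcal GU\rangle=-\sigma(X-Y).$$
Emission from the antiquark next to $\xi$, the gluon, the other antiquark and the quark gives
$$
\begin{aligned}
\mathsf B_{\bar q'}&=C_N\,\frac{t(\rho X-Y)-(\delta/\epsilon)\,\mathcal GY}{d_2d_{23}d_f},&
\mathsf B_g&=-C_g\,\frac{t(\rho X-Y)}{d_3d_{23}d_f},\\
\mathsf B_{\bar q}&=C_N\,\frac{t(\rho X-Y)}{d_3d_{13}d_f},&\quad
\mathsf B_q&=-\frac{C_N}{d_f}\Big[\sigma t\,\Sigma_3(X-Y)+\frac{\mathcal GX}{d_2d_{23}}\Big].
\end{aligned}\tag{19}
$$
Here
$$\Sigma_3=\frac1{d_2d_{23}}+\frac1{d_3d_{23}}+\frac1{d_3d_{13}}=\frac{d_0d_f}{u_2}\Big(\frac1{d_0d_3d_{13}}-\frac1{d_2d_{23}d_f}\Big),$$
and $\Sigma_1$ will denote its image under $1\leftrightarrow3$.

### The coefficient function

We add the $X$ terms of (17)–(19) to the mirror images of the $Y$ terms, and use $C_g=C_F-C_N$. The bare one-loop coefficient is $\mathcal I[F]$, with $F=C_FF_P+C_NF_N$ and
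$$
\begin{aligned}
F_P={}&\frac{\kappa_+t-2\delta/\epsilon}{x_3u_{12}d_3}+\frac1{d_f}\bigg\{\frac{\delta x_f/x_3+2\delta/\epsilon-\kappa_-t}{u_{12}d_3}+\frac{3\delta+(1+2\epsilon)t}{u_{12}d_{12}}\\
&+\frac t{d_1d_{12}}-\frac{\rho t}{d_3d_{23}}+\frac1{x_3d_{23}}\Big[\delta-\frac{\rho m+2\delta u_2/\epsilon}{d_3}\Big]\bigg\},
\end{aligned}\tag{20}
$$
$$
\begin{aligned}
F_N={}&\frac{r_1}{d_f}\bigg\{t\Sigma_3-\frac\delta{d_2d_{23}}+\frac1{x_3}\Big[\frac m{d_3}\Big(\frac1{d_{23}}+\frac1{d_{13}}\Big)-\frac\delta{d_{23}}\Big]\bigg\}+\frac{r_2}{d_f}\Big\{t\Sigma_1-\frac\delta{d_2d_{12}}\Big\},\\
r_1={}&\rho-\sigma=\frac2\epsilon-\frac{2\epsilon}\delta,\qquad r_2=\sigma-1=\frac{2\epsilon}\delta .
\end{aligned}\tag{21}
$$
These expressions are exact in $\epsilon$.

Expand $F=F_{-1}/\epsilon+F_0+\epsilon F_1+\dots$. The function $F_{-1}$ falls as $1/m^2$, so its residues sum to zero and there is no double pole. The simple pole is removed by operator renormalization. For this we rely on the factorization theorem of [11], which covers a transverse photon that is either virtual or real. We verify the cancellation for the lowest operators below.

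Since (11) does not depend on $\epsilon$, the $\overline{\rm MS}$ coefficient is the finite part:
$$
c^{(1)}=\sum_I\mathop{\rm Res}_{m=-x_I}\Big[F_1+(2-\ell)F_0+\Big(\frac{\ell^2}2-2\ell\Big)F_{-1}\Big],\qquad\ell=\ln(-m)-L .\tag{22}
$$

### The real photon limit

For $u_2>0$, the residue at $m=-x_0$ vanishes as $x_0\to0$. We may therefore set $t=1$, $x_I=u_I$ and $x_f=1$. Using $m+u_3=d_3$, we find
$$
\begin{aligned}
F_P={}&\frac{1+2\epsilon}{u_3\bar u_3d_3}+\frac1{d_f}\bigg\{\Big[\frac\delta{u_3\bar u_3}-\frac{1-2\epsilon}{\bar u_3}-\frac{2\delta}{\epsilon u_3}\Big]\frac1{d_3}-\frac{2+\epsilon}{u_3d_{23}}+\frac{4-\epsilon}{\bar u_3d_{12}}+\frac1{d_1d_{12}}\bigg\},\\
F_N={}&\frac2{d_f}\Big\{\frac1{d_2d_{23}}+\frac1{u_3d_{23}}+\frac1{\epsilon\,u_3d_{13}}\Big\}+O(\epsilon).
\end{aligned}\tag{23}
$$
With $\lambda(u)=-\ln u/\bar u$, the integrals to the required order are
$$
\mathcal I\Big[\frac1{d_I}\Big]=\frac1\epsilon+L+2-\ln u_I,\qquad
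\mathcal I\Big[\frac1{d_Id_f}\Big]=\lambda(u_I)\Big[1+\epsilon\Big(L+2-\frac12\ln u_I\Big)\Big],
$$
$$
\mathcal I\Big[\frac1{d_Id_Jd_f}\Big]=\frac{\lambda(u_I)-\lambda(u_J)}{u_J-u_I}.
$$
We obtain
$$\mathbf A_2=4\int du\,\Phi\,c_2+4\int\mathcal Du\,S\,c_3 ,$$
where the three-parton coefficient is
$$
\boxed{\begin{aligned}
c_3={}&-\frac1{u_3\bar u_3}+a_sC_F\bigg\{\frac{(1+2\ln u_3)L+4-\ln^2u_3-4\ln\bar u_3}{u_3\bar u_3}-\frac{2\lambda(\bar u_1)}{u_3}+\frac{\lambda(u_1)-\lambda(\bar u_3)}{u_2}\bigg\}\\
&-\frac{a_s}{2N_c}\,\frac{2\lambda(u_2)+\lambda(\bar u_2)\,(2L+4-\ln\bar u_2)}{u_3}.
\end{aligned}}\tag{24}
$$

For the two-parton coefficient we set $u_2=0$ first. Then
$$F_N=-(m\partial_m+\delta)\Big[\frac{r_1}{d_3d_f}\Big(\frac1{d_0}+\frac1{x_3}\Big)+\frac{r_2}{d_0d_1d_f}\Big],$$
which is a total derivative in (13). It drops out, as gauge invariance requires. The remaining term $F_P$ gives
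$$
c_2=-\frac1{u\bar u}\Big\{1+a_sC_F\Big[\ln^2u-2\ln u-5+4\ln\bar u-\frac{\bar u}u\ln\bar u-(1+2\ln u)L\Big]\Big\}.\tag{25}
$$

Up to logarithms, $|c_2|\lesssim1/(u\bar u)$ and $|c_3|\lesssim1/(u_1u_2u_3)$. Both convolutions therefore converge absolutely when $\Phi=O(u\bar u)$ and $S=O(u_1u_2u_3)$, again up to logarithms. This includes every finite sum of conformal partial waves [12].

The limits $u_2\to0$ and $x_0\to0$ do not commute at order $1/N_c$. From (24) and (25),
$$
c_3-c_2\;\to\;-\frac{a_s}{N_cu_3}\Big[\ln\frac{\mu^2}{u_2Q^2}+2\Big]\qquad(u_2\to0).\tag{26}
$$
For a real photon, the soft-gluon limit of the three-parton coefficient is thus not given by the two-parton one. The logarithm is integrable in meson production. In Compton scattering, $u_2=0$ lies inside the integration region, and we do not study that convolution here.

### Comparison with known results

*Two partons.* The square bracket in (25) agrees term by term with the bracket in Eq. (61) of [9]. Read literally, Eq. (47) of that paper attaches it to the Born term with the opposite overall sign. Our sign is the one required by scale independence, as Eq. (30) below confirms.

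*Forward limit.* Set $x_0=x_f=1$, $u_3=-x$, $u_1=y$ and $u_2=x-y$. Up to $O(\epsilon)$, the residues of $xyF_N/r_1$ at $m=-x_3,-x_{23},-x_2,-x_{13}$ are
$$
\frac1{y-x},\qquad\frac\epsilon{1-x}-\frac1{y-x},\qquad\frac y{y-x}\Big[\frac1{y-x}-\epsilon\Big],\qquad\frac x{x-y}\Big[\frac1{x-y}+\frac y{1-x}\Big].
$$
They reproduce the $C_A$ terms of Eqs. (32) and (33) of [10] as functions of both momentum fractions.

*Forward moments.* In the same kinematics, expand (20) and (21) in the $u_i$ at $L=0$. The bare coefficient becomes
$$
\frac{1-7a_sC_F}{u_3}-\Big[1+a_sC_F\Big(\frac8{3\epsilon}+\frac13\Big)\Big]+\big[u_3+a_s(b_3u_3+b_2u_2)\big]+\dots,\tag{27}
$$
$$
b_3=C_F\Big(\frac{25}{6\epsilon}+\frac7{12}\Big),\qquad b_2=\frac{3C_N-C_g}{2\epsilon}-\frac{C_F}2-\frac{7C_g}{12}+\frac{47C_N}{12}.
$$
The first term agrees with Eq. (24) of [10]. The second gives the anomalous dimension and the $F_2$ Wilson coefficient of the spin-2 operator [15].

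In the third term we select the twist-3 operator as in [10], using the four-dimensional relation. With $h=u^2$, Eq. (4) then gives $u_2=-3u_3$ inside the matrix element, and
$$
b_3-3b_2=\frac1\epsilon\Big(3C_A-\frac13C_F\Big)+\frac{27}4C_A-\frac{29}3C_F .\tag{28}
$$
These are the anomalous dimension of the moment $d_2$ [16] and its one-loop coefficient, Eq. (27) of [10].

## IV. Cross sections and single spin asymmetry

We now keep the lowest conformal partial wave of each independent DA at the scale $\mu$:
$$\phi=N\,u\bar u(1-2u),\quad N=-30f_HM_H;\qquad S=s\,u_1u_2u_3,\quad s=360f_{3H}M_H .$$
The first is the model of [1], written in the antiquark fraction. The second defines the three-particle coupling through $\int\mathcal Du\,u_2S=f_{3H}M_H$. The anomalous dimensions of $f_H$ and $f_{3H}$ are
$$\gamma_2=\frac83C_F,\qquad\gamma_3=3C_A-\frac13C_F .$$
At lowest order, (6) gives
$$
\Phi=\bar uu^2\Big[\frac N{12}(3-4u)+\frac s{18}(7u-6)\Big],\qquad\mathcal W_+=\Big(\frac s{18}-\frac N{12}\Big)(1-6u\bar u).\tag{29}
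$$

The Born terms of (24) and (25), together with the terms proportional to $L$, contribute to $\mathbf A_2/4$
$$
-\frac N{72}-\frac s{54}+a_sL\Big[-\frac{C_F}{27}N+\Big(\frac{C_N}9-\frac{17C_F}{162}\Big)s\Big]=-\frac N{72}(1+a_s\gamma_2L)-\frac s{54}(1+a_s\gamma_3L).\tag{30}
$$
Both anomalous dimensions are recovered, now with a real photon.

There are three further terms of order $a_s$. The first two are the remaining convolutions:
$$
\int du\,\Phi\,c_2^{(1)}\Big|_{L=0}=-C_F\Big(\frac{65N}{648}+\frac{137s}{1944}\Big),\qquad
\int\mathcal Du\,S\,c_3^{(1)}\Big|_{L=0}=s\Big(\frac{43C_N}{108}-\frac{41C_F}{648}\Big).
$$
The third comes from the last term of (6). The function $h_0=\ln u/\bar u$ satisfies $h_0/\bar u-h_0'=-1/(u\bar u)$. For a partial wave with anomalous dimension $\gamma$, the change in $\Phi$ therefore contributes $a_s\int du\,h_0(V-\gamma)\mathcal W_+$. By (7),
$$\int du\,h_0\,(V-\gamma)(1-6u\bar u)=C_F(\zeta_2-2\zeta_3)-\gamma\Big(\frac32-\zeta_2\Big).$$

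Adding these terms and evaluating (9), we arrive at
$$
\begin{aligned}
\mathbf A_1&=-10f_HM_H\Big[1+a_s\Big(\gamma_2L-\frac{C_F}9\Big)\Big],\\
\mathbf A_2&=\frac53M_H\Big\{f_H\big[1+a_s(\gamma_2L+k_2)\big]-16f_{3H}\big[1+a_s(\gamma_3L+k_3)\big]\Big\},
\end{aligned}\tag{31}
$$
with
$$
\begin{aligned}
k_2&=C_F\Big(22\zeta_2-12\zeta_3-\frac{151}9\Big)\simeq6.65,\\
k_3&=C_F\Big(\frac{589}{18}-20\zeta_2+6\zeta_3\Big)+\frac1{2N_c}\Big(\frac{97}2-18\zeta_2\Big)\simeq12.53 .
\end{aligned}\tag{32}
$$
Setting $a_s=f_{3H}=0$ returns the hybrid amplitudes of [1]. For $\mu=Q$ and $\alpha_s=0.3$, the three square brackets in (31) equal $0.996$, $1.16$ and $1.30$.

The $e\gamma\to e\pi\eta$ cross section of [1] keeps its form in terms of $\mathbf A_1$ and $\mathbf A_2$. In the model used there, the S-wave background has the same $u$ dependence as the resonance and does not contribute to $\mathbf A_2$. The twist-2 angular coefficients $A,B,C$ are therefore unchanged.

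The coefficients $D$ and $E$ of $\sin2\theta\cos\varphi$ and $\sin\theta\cos\varphi$ are linear in $\mathbf A_2$. So is the single spin asymmetry, which is proportional to ${\rm Im}(\mathbf A_1\mathbf A_2^*)$. For a narrow resonance, all three are multiplied by the real factor
$$
\mathcal K=1+6.80\,a_s-16\,\frac{f_{3H}}{f_H}\,(1+12.68\,a_s),\tag{33}
$$
with all couplings taken at $\mu=Q$.

We leave $f_{3H}$ as a free parameter. At $\alpha_s=0.3$ one has $\mathcal K\simeq1.16-20.8\,f_{3H}/f_H$, so a ratio $f_{3H}/f_H\simeq0.056$ would cancel these observables. An analysis at Born level would misread the radiative correction to the WW term alone as $f_{3H}/f_H\simeq-0.01$.

## Conclusion

We have derived the one-loop coefficient function of the nonsinglet quark–gluon–antiquark operator in off-forward two-photon amplitudes. With the twist-2 result, it gives the $\gamma^*\gamma\to H$ and $\gamma^*\gamma\to\pi\eta$ amplitudes at order $\alpha_s$ through order $1/Q$, for arbitrary DAs with the usual end-point behavior. For the lowest partial waves, the radiative correction is negligible at twist 2 and sizeable at twist 3. The azimuthal modulations and the spin asymmetry are very sensitive to the quark–gluon coupling of the hybrid, and Eq. (33) allows it to be extracted at next-to-leading order. Mass corrections, the two-loop evolution of $S$, and the gluonic operators needed for isoscalar states are not included.
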